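\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\I_\bullet}
\newcommand{\Iw}{\I_\circ}
\newcommand{\wb}{w_\bullet}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\B}{\mathbf B}
\newcommand{\hB}{\widehat B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\vs}{\varsigma}
\newcommand{\ov}{\overline}
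\newcommand{\ep}{\epsilon}
\newcommand{\act}{\triangleright}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title[Serre-Lusztig relations for all pairs of nodes]{Serre-Lusztig relations for $\imath$quantum groups:\\ all pairs of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an $\imath$quantum group of Kac-Moody type, closed Serre-Lusztig relations of every degree are obtained between $B_i$ and the powers of $B_j$, for any two distinct nodes $i,j$ of the Satake diagram. Their range of validity is determined exactly, and they imply all other relations of the same shape. After an explicit modification of $B_j$ in two cases, the relations of minimal degree become a single identity in $\imath$divided powers, with no correction terms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Ui$ be an $\imath$quantum group, or $\tUi$ a universal one, attached to a Satake diagram $(\I=\Iw\cup\Ib,\tau)$ of Kac-Moody type. Chen, Letzter, Lu and Wang \cite{CLLW} proved Serre-Lusztig (higher order Serre) relations between the generators $B_i$ and $B_j$ under the hypotheses $\tau i=i$ and $i,j\in\Iw$. In this paper we remove all hypotheses on the pair $i\ne j$, and we show that the resulting list of relations is complete. The notation used in this introduction is fixed in Section~\ref{sec:pre}.

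\subsection{}
For $i\neq j$ and $n\ge1$, put $N=-na_{ij}$ and
\begin{equation}\label{eq:f}
f_{n,m}(\lambda)=\sum_{r+s=m}(-\lambda)^rF_i^{(r)}F_j^{(n)}F_i^{(s)}.
\end{equation}
Lusztig \cite[Chapter 7]{Lus94} showed that $f_{n,m}(\lambda)=0$ in the quantum group when $m>N$ and $\lambda=q_i^{\pm(m-N-1)}$. For $\imath$quantum groups the problem falls into four cases, of which the last three are labelled as in \cite{KY21}:
\begin{enumerate}
\item[(0)] $i\in\Ib$, or $i\in\Iw$ and $\tau i\notin\{i,j\}$;
\item[(I)] $\tau i=i\in\Iw$ and $j\in\Iw$;
\item[(II)] $\tau i=i\in\Iw$ and $j\in\Ib$;
\item[(III)] $j=\tau i\in\Iw$.
\end{enumerate}

In Case (0) the ordinary Serre relation holds \cite{Ko14}, and Lusztig's relations follow formally. Case (I) is the subject of \cite{CLW18,CLW21,CLLW}. When $\tau i=i=\wb i$, Carlini \cite{Ca23} extended the relations of minimal degree from $B_j^n$ to products of generators attached to nodes of $\Iw\setminus\{i\}$.

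Less is known in the other two cases. In Case (II), the Serre relation ($n=1$, $m=1-a_{ij}$) was found by De Clercq \cite{DeC21}, and in a compact form involving deformed Chebyshev polynomials by Kolb and Yakimov \cite{KY21}. It is singled out in \cite[Remark 4.4]{CLLW} as the one Serre relation lacking a closed expression in $\imath$divided powers. In Case (III), the Serre relation is due to Letzter \cite{Le03} and Balagovi\'c and Kolb \cite{BK15}. Chen, Lu and Wang \cite{CLW23}, working mostly in quasi-split type, obtained the relations for $n=1$ and all $m$; they treat $n\geq2$ when $a_{i,\tau i}=0$, where one is dealing with quantum $\mathfrak{sl}_2$. We know of no other general results for $n\ge2$ in Cases (II) and (III).

\subsection{}
Fix $i\in\I$. Let $Z_j=\vs_j\,r_{\tau j}(T_{\wb}E_{\tau j})K_{\tau j}K_j'$ for $j\in\Iw$. Put $\zeta_i=q_iZ_i$ if $\tau i=i\in\Iw$, and $\zeta_i=0$ otherwise. For $j\neq i$ we introduce
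\begin{equation}\label{eq:hat}
\hB_j=
\begin{cases}
B_j\zeta_i+\dfrac{q_i^{-a_{ij}}\,r_j(\zeta_i)K_j+q_i^{a_{ij}}K_j'\,{}_jr(\zeta_i)}{(q_i^{-a_{ij}}-q_i^{a_{ij}})(q_j-q_j^{-1})}
&\text{in Case (II), if }a_{ij}\ne0,\\[4mm]
B_iB_j+\dfrac{q_i^{a_{ij}-1}Z_i+q_iZ_j}{(q_i-q_i^{-1})^2}&\text{in Case (III)},\\[4mm]
B_j&\text{otherwise}.
\end{cases}
\end{equation}
Our first result, Theorem~\ref{thm:min}, is that for any $j_1,\dots,j_n\in\I\setminus\{i\}$,
\begin{equation}\label{eq:intro}
\sum_{r+s=N+1}(-1)^r\,\B^{(r)}_{i,\ov p}\;\hB_{j_1}\cdots\hB_{j_n}\,\B^{(s)}_{i,\ov p+\ov N}=0,
\qquad N=-\sum_ta_{ij_t}.
\end{equation}
This contains the relation for $B_j^n$ in \cite[Theorem 4.1]{CLLW} and the relations of \cite{Ca23}. For $n=1$ it yields the missing $\imath$Serre relation in Case (II); see Corollary~\ref{cor:black}.

Our second result concerns the unmodified generators. In all four cases, and for all $n,m,\lambda$, we give a closed formula for an element $f^\imath_{n,m}(\lambda)$ of the $\imath$quantum group whose leading part is \eqref{eq:f} with $B_i,B_j$ in place of $F_i,F_j$; see \eqref{eq:fi1}--\eqref{eq:fi3}. Theorem~\ref{thm:main} states that
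\[
f^\imath_{n,m}(\lambda)=0\iff m>N\ \text{ and }\ \lambda\in\{q_i^{m-N-1},q_i^{m-N-3},\dots,q_i^{1+N-m}\}.
\]
Finally, by Theorem~\ref{thm:complete}, every linear relation among the monomials $B_i^rB_j^nB_i^s$ follows from these relations with $m=N+1$. All results hold over $\Q(q)$, both in $\Ui$ and in $\tUi$. We make no claim about integral forms.

\subsection{}
The universality argument of \cite{CLLW} reduces to quasi-split type, where Case (II) does not occur. We use instead a projection $\pi$, the Letzter map, which goes back to \cite{Le19} and underlies the star product method of \cite{CKY21,KY21,KY26}. The idea of finding relations by inverting $\pi$, and the role of continuous $q$-Hermite polynomials in doing so, are taken from \cite{CKY21,KY21}, where $\pi^{-1}(F_i^rF_jF_i^s)$ is determined. The new ingredients are a closed formula for $\pi^{-1}(F_i^{(r)}F_j^{(n)}F_i^{(s)})$ for every $n$, and the elements $\hB_j$. The passage from one factor to $n$ factors in \eqref{eq:intro} uses products of quadratic polynomials of the kind introduced for the $q$-Onsager algebra in \cite{BV14,Ter18}. The proofs do not rely on the relations of \cite{CLW21,CLLW}.

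Section~\ref{sec:pre} contains the preliminaries and three polynomial identities. In Section~\ref{sec:pi} we invert the Letzter map on the relevant monomials. The relations are stated and proved in Section~\ref{sec:SL}.

\section{$\imath$Divided powers and $q$-Hermite polynomials}\label{sec:pre}

\subsection{The algebras $\tUi$ and $\Ui$}
Let $(\I,\cdot)$ be a Cartan datum with simple roots $\alpha_i$, and put $a_{ij}=2\,i\cdot j/i\cdot i$ and $q_i=q^{i\cdot i/2}$. We abbreviate $\alpha_i\cdot\mu$ to $i\cdot\mu$. The Drinfeld double $\tU$ is generated over $\Q(q)$ by $E_i,F_i,K_i^{\pm1},K_i'^{\pm1}$. Conjugation by $K_i$ (respectively, $K_i'$) multiplies an element of weight $\mu$ by $q^{i\cdot\mu}$ (respectively, $q^{-i\cdot\mu}$). The quantum group $\U$ is the quotient in which $K_i'=K_i^{-1}$. Both algebras are domains, and have triangular decompositions with the same $\U^\pm$.

The skew derivations of $\U^+$ are given by $r_i(E_j)={}_ir(E_j)=\delta_{ij}$ and
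\[
r_i(XX')=Xr_i(X')+q^{i\cdot\mu'}r_i(X)X',\qquad
{}_ir(XX')={}_ir(X)X'+q^{i\cdot\mu}X\,{}_ir(X'),
\]
for $X\in\U^+_\mu$, $X'\in\U^+_{\mu'}$. Each $r_i$ commutes with each ${}_jr$, only the scalars are killed by all $r_i$, and
\begin{equation}\label{eq:XF}
XF_i-F_iX=\frac{r_i(X)K_i-K_i'\,{}_ir(X)}{q_i-q_i^{-1}};
\end{equation}
see \cite[1.2.13, 1.2.15, 3.1.6]{Lus94}. When applying skew derivations, we treat the central elements $K_iK_i'$ as scalars.

Let $(\I=\Iw\cup\Ib,\tau)$ be an admissible pair \cite[Definition 2.3]{Ko14}, and let $\wb$ be the longest element of the Weyl group of $\Ib$. Thus $\wb\alpha_j=-\alpha_{\tau j}$ for $j\in\Ib$. Let $\U^+_\bullet$ be generated by the $E_j$ with $j\in\Ib$. Writing $T_w=T''_{w,+1}$, we put
\[
X_i=T_{\wb}(E_i)\in\U^+,\qquad Y_i=\vs_iX_{\tau i}K_i',\qquad B_i=F_i+Y_i\qquad(i\in\Iw),
\]
and $Y_j=0$, $B_j=F_j$ for $j\in\Ib$. In $\tU$ we take $\vs_i=1$. In $\U$ we take any $\vs_i\in\Q(q)^\times$ such that $\vs_i=\vs_{\tau i}$ whenever $i\cdot\wb\alpha_{\tau i}=0$. Let $\cC$ be the subalgebra generated by
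\[
E_j,\ K_j^{\pm1},\ K_j'^{\pm1}\quad(j\in\Ib),\qquad (K_iK_{\tau i}')^{\pm1}\quad(i\in\Iw).
\]
Then $\tUi\subset\tU$ and $\Ui\subset\U$ are generated by $\cC$ and the $B_i$, $i\in\I$. We use the following known facts.
\begin{enumerate}
\item[(F1)] For $i\in\Iw$ and $j\in\Ib$, one has $r_j(X_i)=0$ \cite[38.1.6]{Lus94} and $[E_j,B_i]=0$ \cite[Theorem 7.1]{Ko14}. The latter is equivalent to $E_jX_{\tau i}=q^{-i\cdot j}X_{\tau i}E_j$, so it holds in $\tU$ as well.
\item[(F2)] For a word $J=(j_1,\dots,j_d)$, write $F_J=F_{j_1}\cdots F_{j_d}$ and $B_J=B_{j_1}\cdots B_{j_d}$. If $\{F_J\}_{J\in\mathcal J}$ is a basis of $\U^-$, then $\{B_J\}_{J\in\mathcal J}$ is a basis of the right $\cC$-module $\Ui\subset\U$ \cite[Proposition 6.2]{Ko14}.
\end{enumerate}
From now on, except in the proof of Lemma~\ref{lem:inj}, the symbols $(\U,\Ui)$ stand for either of the two pairs.

For $i\in\Iw$, let $\beta_i=\wb\alpha_i-\alpha_i\in\Z\Ib$. Then $\beta_{\tau i}=\tau\beta_i=-\wb\beta_i=\beta_i$. Recall the elements
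\[
Z_i=\vs_i\,r_{\tau i}(X_{\tau i})K_{\tau i}K_i'\in\cC\quad(i\in\Iw),\qquad
\zeta_i=\begin{cases}q_iZ_i&\text{if }\tau i=i\in\Iw,\\0&\text{for all other }i\in\I.\end{cases}
\]

\begin{lem}\label{lem:Z}
Let $i,j\in\Iw$. Then $Z_i\ne0$, $Z_i$ commutes with $\U_\bullet^+$, and
\[
Z_i\,g=q^{i\cdot j-\tau i\cdot j}\,g\,Z_i\qquad\text{for }g\in\{F_j,Y_j,B_j\}.
\]
\end{lem}

\begin{proof}
By (F1) and for weight reasons, $X_{\tau i}$ is killed by every $r_{i'}$ with $i'\ne\tau i$. Hence $r_{\tau i}(X_{\tau i})\ne0$. For $i'\in\Ib$, applying $r_{\tau i}$ to the relation in (F1) gives $E_{i'}r_{\tau i}(X_{\tau i})=q^{\tau i\cdot i'-i\cdot i'}r_{\tau i}(X_{\tau i})E_{i'}$, that is, $[E_{i'},Z_i]=0$. Finally, $r_{\tau i}(X_{\tau i})\in\U_\bullet^+$ commutes with $F_j$ and $Y_j$. Since $\wb$ fixes $\alpha_{\tau i}-\alpha_i$, the weights $-\alpha_j$ and $\wb\alpha_{\tau j}$ of $F_j$ and $Y_j$ both pair with $\alpha_{\tau i}-\alpha_i$ to give $i\cdot j-\tau i\cdot j$.
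\end{proof}

\subsection{Two kinds of divided powers}
Let $v$ be a variable, and put
\[
[m]=\frac{v^m-v^{-m}}{v-v^{-1}},\qquad \gamma=\frac v{v-v^{-1}},\qquad (T;w)_k=\prod_{t=0}^{k-1}(1-Tw^t).
\]
The $q$-binomial theorem reads, in commuting variables $x,y$,
\begin{equation}\label{eq:binom}
\sum_{r+s=m}(-\lambda)^r\frac{x^ry^s}{[r]![s]!}=\frac1{[m]!}\prod_{t=0}^{m-1}(y-\lambda v^{m-1-2t}x).
\end{equation}
For $\ov p\in\Z_2$, define $b^{(m)}_{\ov p}(x),\,h_m(x)\in\Q(v)[x,z]$ to be $0$ for $m<0$, to be $1$ for $m=0$, and by
\begin{align}
x\,b_{\ov p}^{(m)}&=[m+1]\,b_{\ov p}^{(m+1)}+\delta_{\ov p,\ov m}[m]\,z\,b_{\ov p}^{(m-1)},\label{eq:brec}\\
x\,h_m&=[m+1]\,h_{m+1}+\gamma v^{m-1}z\,h_{m-1}.\label{eq:hrec}
\end{align}
For $i\in\I$, their values at $(v,x,z)=(q_i,B_i,\zeta_i)$ are denoted by $\B_{i,\ov p}^{(m)}$ and $B_i^{[m]}$. If $\tau i=i\in\Iw$, the $\B_{i,\ov p}^{(m)}$ are the $\imath$divided powers of \cite[\S2]{CLLW}, and the $B_i^{[m]}$ are rescaled continuous $q$-Hermite polynomials, as in \cite{CKY21,KY21}. For all other $i$, both equal $B_i^{(m)}=B_i^m/[m]_i!$. Divided powers of negative order are always zero.

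The following lemma is closely related to the expansion of the $q$-exponential function of \cite{IZ94} in $q$-Hermite polynomials.

\begin{lem}\label{lem:conn}
Let $\ep\in\{0,1\}$ have parity $\ov p+\ov m$. Then
\[
h_m=\sum_{t\ge0}d_{\ep,t}\,z^t\,b_{\ov p}^{(m-2t)},\qquad d_{\ep,t}=\frac{v^{2t^2+t-2\ep t}}{(v^4;v^4)_t}.
\]
\end{lem}

\begin{proof}
We check that the right-hand side satisfies \eqref{eq:hrec}. Put $d_t=d_{0,t}$ and $d_{-1}=0$. Comparing the coefficients of $z^tb_{\ov p}^{(m+1-2t)}$, we need
\begin{align*}
v^{-2t}[m+1-2t]\,d_t&=[m+1]\,d_t+\gamma v^{m-1}d_{t-1}&&(\ep=1),\\
[m+1-2t]\,d_t+[m+2-2t]\,d_{t-1}&=v^{-2t}[m+1]\,d_t+\gamma v^{m+1-2t}d_{t-1}&&(\ep=0).
\end{align*}
These follow from $[2t]d_t=-\gamma v^{2t-2}d_{t-1}$, together with
\[
[m+1]-v^{-2t}[m+1-2t]=v^{m+1-2t}[2t],\qquad v^{-2t}[m+1]-[m+1-2t]=v^{-m-1}[2t].\qedhere
\]
\end{proof}

\subsection{The polynomials $P_N$}
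Define $P_N=P_N(x,y)\in\Q(v)[x,y,z]$ by $P_{-1}=1$, $P_0=y-x$ and
\begin{equation}\label{eq:P}
P_N=\big(x^2-(v^N+v^{-N})xy+y^2-[N]^2z\big)P_{N-2}\qquad(N\geq 1).
\end{equation}
It is monic of degree $N+1$ in $y$, and symmetric in $x,y$ up to sign. We also put
\[
Q_{N,m}(\lambda)=\sum_{r+s+2k=m}(-\lambda)^{r+k}\frac{v^{k(m-N)}z^k}{(v^2;v^2)_k}\,h_r(x)h_s(y).
\]
In sums over $r$ and $s$, we let $\ep,\ep'\in\{0,1\}$ have the parities $\ov p+\ov r$ and $\ov p+\ov N+\ov s$. Lemma~\ref{lem:conn} and Euler's two expansions of $(T;w)_\infty^{\pm1}$ give
\begin{gather}
Q_{N,m}(\lambda)=\sum_{r+s+2u=m}(-\lambda)^r\,G_u^{\ep,\ep'}z^u\,b^{(r)}_{\ov p}(x)\,b^{(s)}_{\ov p+\ov N}(y),\label{eq:QG}\\
\sum_{u\ge0}G_u^{\ep,\ep'}T^u=\frac{(-\lambda^2v^{3-2\ep}T;v^4)_\infty\,(-v^{3-2\ep'}T;v^4)_\infty}{(-\lambda v^{m-N}T;v^2)_\infty}.\label{eq:G}
\end{gather}

\begin{lem}\label{lem:P}
For $N\ge-1$ and $\ov p\in\Z_2$,
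\[
Q_{N,N+1}(1)=\sum_{r+s=N+1}(-1)^r\,b_{\ov p}^{(r)}(x)\,b^{(s)}_{\ov p+\ov N}(y)=\frac{P_N}{[N+1]!}.
\]
\end{lem}

\begin{proof}
For $m=N+1$ we have $\ep+\ep'=1$. With $\lambda=1$, the numerator and denominator of \eqref{eq:G} then both equal $(-vT;v^2)_\infty$. This proves the first equality.

Call the middle sum $S_N$. The second equality is clear for $N=-1,0$. For $N\ge1$, we must show that $S_{N-2}$ times the quadratic factor in \eqref{eq:P} is $[N][N+1]S_N$. We expand using \eqref{eq:brec} and its consequence
\[
x^2b_{\ov p}^{(r)}=[r+1][r+2]\,b_{\ov p}^{(r+2)}+[r+\ep]^2z\,b_{\ov p}^{(r)}.
\]
Since $\ep+\ep'=1$, only two kinds of terms arise. The terms $b^{(r)}_{\ov p}(x)b^{(s)}_{\ov p+\ov N}(y)$ with $r+s=N+1$ have the same coefficients as for $z=0$, where the claim follows from \eqref{eq:binom}. The term $(-1)^rz\,b^{(r)}_{\ov p}(x)b^{(s)}_{\ov p+\ov N}(y)$ with $r+s=N-1$ has coefficient
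\[
[\rho]^2+[\sigma]^2+(v^{\rho+\sigma}+v^{-\rho-\sigma})[\rho][\sigma]-[\rho+\sigma]^2,\qquad \rho=r+\ep,\quad\sigma=s+\ep',
\]
and this vanishes identically.
\end{proof}

\begin{lem}\label{lem:prod}
For $N,N'\ge0$, the polynomial $P_{N+N'}(x_1,x_3)$ lies in the ideal of $\Q(v)[x_1,x_2,x_3,z]$ generated by $P_N(x_1,x_2)$ and $P_{N'}(x_2,x_3)$.
\end{lem}

\begin{proof}
The quotient by this ideal is free over $\Q(v)[x_2,z]$. We may therefore extend scalars to the field $\Q(v,w,T)$ along the embedding $z\mapsto w^2$, $x_2\mapsto\theta_0$, where
\[
\theta_k=w\,\frac{v^kT-v^{-k}T^{-1}}{v-v^{-1}}.
\]
We have $\theta_{l+k}+\theta_{l-k}=(v^k+v^{-k})\theta_l$ and $\theta_{l+k}\theta_{l-k}=\theta_l^2-[k]^2z$. Hence
$P_N(\theta_l,y)=\prod_{t=0}^N(y-\theta_{l+N-2t})$.
As the $\theta_k$ are distinct, the quotient becomes the ring of functions on the points $(x_1,x_3)=(\theta_k,\theta_l)$ with $k\in\{N,N-2,\dots,-N\}$ and $l\in\{N',N'-2,\dots,-N'\}$. By the same factorization, $P_{N+N'}$ vanishes at these points.
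\end{proof}

\section{Inverting the Letzter map}\label{sec:pi}

\subsection{The Letzter map for $\Ui$}
We describe the Letzter map of \cite{KY21} in a form which also covers $\tUi$. For $\mu\in\Z\I$, let $|\mu|$ be the sum of the coefficients of the $\alpha_i$ with $i\in\Iw$. We say that
\begin{equation}\label{eq:mono}
F_J\,K_\mu K'_{\mu'}\,X\qquad(X\in\U^+_\nu)
\end{equation}
has \emph{order} $|\mu-\mu'+\nu|$, and its \emph{length} is that of the word $J$. Let $\U_{\le d}$ be spanned by the elements of order at most $d$. By \eqref{eq:XF}, $\U_{\le d}\U_{\le d'}\subset\U_{\le d+d'}$. Hence $\U_{\le0}$ is an algebra containing $\Ui$, and $\U_{\le-1}$ is an ideal in it. We write $\equiv$ for congruence modulo this ideal. Again by \eqref{eq:XF},
\begin{equation}\label{eq:YF}
Y_iF_j\equiv q^{i\cdot j}F_jY_i+\delta_{j,\tau i}\frac{q^{i\cdot j}}{q_i-q_i^{-1}}Z_i\qquad(i,j\in\Iw).
\end{equation}

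Write $\U_{\le0}=\cA\oplus\cN$, where $\cA$ is spanned by the elements \eqref{eq:mono} of order $0$ with $|\nu|=0$, and $\cN$ by the remaining ones of order at most $0$. Then $\cA$ is a subalgebra containing $\U^-$ and $\cC$, and $\cN$ is a left ideal of $\U_{\le0}$ with $\cN\cC\subset\cN$. Let $\pi:\U_{\le0}\to\cA$ be the projection. The formula
\[
u\act g=\pi(ug)\qquad(u\in\U_{\le0},\ g\in\cA)
\]
defines an action of $\U_{\le0}/\U_{\le-1}$ on $\cA$. It commutes with right multiplication by $\cC$, and $\cA$ acts by left multiplication. The map $\pi$ preserves weights, and in a weight of $\cA$ no $\alpha_i$ with $i\in\Iw$ has a positive coefficient. Therefore
\begin{equation}\label{eq:wt}
Y_i\act g=0\quad\text{if the weight of $g$ does not involve }\alpha_{\tau i}.
\end{equation}
The actions of $\cC$ and of the $Y_i$ do not increase length, so
\begin{equation}\label{eq:lead}
\pi(B_Jc)=F_Jc+(\text{terms of smaller length})\qquad(c\in\cC).
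\end{equation}

\begin{lem}\label{lem:inj}
The map $\pi$ is injective on $\Ui$ and on $\tUi$.
\end{lem}

\begin{proof}
For $\Ui$ this follows from (F2) and \eqref{eq:lead}. For $t\in(\Q(q)^\times)^\I$, define a homomorphism $\phi_t:\tU\to\U$ by
\[
E_i\mapsto t_iE_i,\quad F_i\mapsto F_i,\quad K_i\mapsto t_iK_i,\quad K_i'\mapsto t_iK_i^{-1}.
\]
It commutes with $\pi$, and it maps $\tUi$ into the algebra $\Ui$ with parameters $\vs_i=t_it_{\tau i}t^{\beta_i}=\vs_{\tau i}$. So an element of $\tUi\cap\ker\pi$ is killed by every $\phi_t$. By the triangular decomposition it is zero.
\end{proof}

\subsection{Three lemmas on powers of $F_i$}
For the rest of the paper we fix $i\in\I$, and put $v=q_i$ and $\zeta=\zeta_i$.

\begin{lem}\label{lem:indep}
Let $J$ be a word, and let $N=-\sum a_{ij}$, summed over the letters $j\ne i$ of $J$ with multiplicity. Then the elements $F_i^rF_JF_i^s$ with $r\ge0$ and $0\le s\le N$ are linearly independent.
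\end{lem}

\begin{proof}
The $\Q[q]_{(q-1)}$-subalgebra of $\U^-$ generated by the $F_j$ specializes at $q=1$ to the enveloping algebra $U(\mathfrak n^-)$ \cite[\S33.1]{Lus94}. It suffices to prove the statement there. Let $D=\operatorname{ad}F_i$. We have $DF_i=0$, and $D^{-a_{ij}}F_j\ne0=D^{1-a_{ij}}F_j$ for $j\ne i$. Since $U(\mathfrak n^-)$ is a domain, the Leibniz rule gives $D^NF_J\ne0=D^{N+1}F_J$.

Right multiplication by $F_i$ equals left multiplication by $F_i$ minus $D$. A nontrivial relation can thus be rewritten as $\sum_{s=s_0}^Ng_s(F_i)D^sF_J=0$, with polynomials $g_s$ and $g_{s_0}\ne0$. Applying $D^{N-s_0}$ gives $g_{s_0}(F_i)D^NF_J=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:normal}
For $r\ge0$,
\begin{equation}\label{eq:normal}
F_i^{(r)}\equiv\sum_{k=0}^r\frac{(-1)^kv^{k(r-1)}}{[k]!}\,B_i^{[r-k]}\,Y_i^k .
\end{equation}
In particular, $B_i^{[r]}\act g=F_i^{(r)}g$ whenever $Y_i\act g=0$.
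\end{lem}

\begin{proof}
We have $Y_iF_i\equiv v^2F_iY_i+\gamma\zeta$, by \eqref{eq:YF} if $i\in\Iw$ and trivially if $i\in\Ib$. Moreover $\zeta$ commutes with $F_i$ and $Y_i$. Hence
\[
B_iF_i^{(r)}\equiv[r+1]F_i^{(r+1)}+v^{2r}F_i^{(r)}Y_i+\gamma v^{r-1}\zeta F_i^{(r-1)}.
\]
By \eqref{eq:hrec}, the right-hand side of \eqref{eq:normal} obeys the same recursion. Indeed, the coefficients of $\zeta B_i^{[r-k-1]}Y_i^k$ agree because $k(r-1)+r-k-1=k(r-2)+r-1$. Those of $B_i^{[r-k+1]}Y_i^k$ agree because $[r-k+1]=v^k[r+1]-v^{r+1}[k]$.
\end{proof}

\begin{lem}\label{lem:wick}
Let $N\in\Z$, $g\in\cA$ and $g_0,g_1,\ldots\in\Ui$ satisfy
\begin{equation}\label{eq:star}
Y_i^k\act\big(gF_i^{(s)}\big)=\gamma^kv^{k(s-N)-\binom{k+1}2}\;g_k\act F_i^{(s-k)}\qquad(k,s\ge0).
\end{equation}
Then, for $r,s\ge0$,
\[
F_i^{(r)}gF_i^{(s)}=\pi\Big(\sum_{k\ge0}\frac{v^{k(r+s-N)}}{(v^2;v^2)_k}\,B_i^{[r-k]}\,g_k\,B_i^{[s-k]}\Big).
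\]
\end{lem}

\begin{proof}
Let \eqref{eq:normal} act on $gF_i^{(s)}$. Then use \eqref{eq:star}, the equality $F_i^{(s-k)}=B_i^{[s-k]}\act1$, and the identity $(-\gamma)^kv^{-k-\binom{k+1}2}/[k]!=1/(v^2;v^2)_k$.
\end{proof}

\subsection{Cases (0), (I) and (II)}
For $j\ne i$ and $n,k\ge0$, define
\begin{equation}\label{eq:M}
M_{n,k}=\sum_{l=0}^n\frac{q_j^{\,l(n-l)}}{(q_j^{-1}-q_j)^l\,[l]_j!}\;B_j^{[n-l]}\,K_j'^{\,l}\;({}_jr)^l(\zeta^k).
\end{equation}
The terms with $l>0$ vanish outside Case (II), so $M_{n,k}\in\Ui$. We have $M_{n,k}=\delta_{k,0}B_j^{[n]}$ in Case (0), and $M_{n,k}=B_j^{[n]}\zeta^k$ in Case (I). In Case (II), $B_j^{[n-l]}=F_j^{(n-l)}$ and $M_{n,k}\in\cA$.

\begin{prop}\label{prop:A}
In Cases (0), (I) and (II), the identity \eqref{eq:star} holds for $g=F_j^{(n)}$, $g_k=M_{n,k}$ and $N=-na_{ij}$. Consequently,
\[
F_i^{(r)}F_j^{(n)}F_i^{(s)}=\pi\Big(\sum_{k\ge0}\frac{v^{k(r+s-N)}}{(v^2;v^2)_k}\,B_i^{[r-k]}\,M_{n,k}\,B_i^{[s-k]}\Big).
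\]
\end{prop}

\begin{proof}
Let $M'_{n,k}\in\cA$ be obtained from \eqref{eq:M} by replacing $B_j^{[n-l]}$ with $F_j^{(n-l)}$. Then
\[
M_{n,k}\act F_i^{(s)}=M'_{n,k}F_i^{(s)}.
\]
This is trivial for $j\in\Ib$. For $j\in\Iw$ we have $\tau j\ne i$, and it follows from \eqref{eq:wt} and Lemma~\ref{lem:normal} for the node $j$. In Case (0) we have $Y_i\act(F_j^{(n)}F_i^{(s)})=0$ by \eqref{eq:wt}, which finishes that case.

Now let $\tau i=i\in\Iw$. Both sides of \eqref{eq:star} vanish for $k>s$, the left one for weight reasons, so assume $k\le s$. Write $Y_i^k=XK_i'^k$, where $X$ is a scalar multiple of $X_i^k$, and put $\partial={}_jr/(q_j^{-1}-q_j)$. We have $r_j(X)=0$, by (F1) if $j\in\Ib$ and by weight if $j\in\Iw$. Hence $r_j(\partial^lX)=0$ for all $l$, and \eqref{eq:XF} gives $(\partial^lX)F_j=F_j\,\partial^lX+K_j'\,\partial^{l+1}X$. Since $K_j'F_j=q_j^2F_jK_j'$, induction on $n$ yields
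\begin{equation}\label{eq:YkFn}
Y_i^kF_j^{(n)}=v^{-kN}\sum_{l=0}^n\frac{q_j^{\,l(n-l)}}{[l]_j!}F_j^{(n-l)}K_j'^{\,l}\,(\partial^lX)\,K_i'^k .
\end{equation}

Next, let $X'\in\U^+$ be any element with weight in $k\alpha_i+\Z\Ib$. By \eqref{eq:XF}, modulo $\U_{\le k-1}$ the product $X'F_i^{(s)}$ is a linear combination of the $F_i^{(s-t)}r_i^t(X')K_i^t$, with coefficients independent of $X'$. After multiplication by $K_i'^k$, only the term $t=k$ survives under $\pi$. As $r_i^k(X')\in\U_\bullet^+$ commutes with $F_i$, we get
\begin{equation}\label{eq:theta}
X'K_i'^k\act F_i^{(s)}=\omega_{k,s}\;r_i^k(X')\,(K_iK_i')^k\,F_i^{(s-k)},
\end{equation}
with a scalar $\omega_{k,s}$ independent of $X'$. On the other hand, $Y_i\act F_i^{(s)}=\gamma v^{s-1}\zeta F_i^{(s-1)}$ by \eqref{eq:YF}. Taking $X'=X$ in \eqref{eq:theta}, we find
\[
\omega_{k,s}\;r_i^k(X)(K_iK_i')^k=\gamma^kv^{ks-\binom{k+1}2}\zeta^k .
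\]
Apply $\partial^l$, which commutes with $r_i$, and use \eqref{eq:theta} for $X'=\partial^lX$. This gives
\[
(\partial^lX)K_i'^k\act F_i^{(s)}=\gamma^kv^{ks-\binom{k+1}2}\,\partial^l(\zeta^k)\,F_i^{(s-k)}.
\]
Together with \eqref{eq:YkFn}, this proves \eqref{eq:star}.
\end{proof}

\subsection{Case (III)}
Let $j=\tau i\neq i$ lie in $\Iw$, and write $a=a_{ij}$. Then $q_j=v$ and $\zeta_i=\zeta_j=0$. Define
\begin{gather}
W_{r,n,s}=\sum_{k,l\ge0}\frac{v^{e(k,l)}}{(v^{-1}-v)^{k+l}[k]![l]!}\;Z_i^k\,B_i^{(r-k)}B_j^{(n-k-l)}B_i^{(s-l)}\,Z_j^l,\label{eq:W}\\
e(k,l)=(k+l)(n+a-1)-kl+(a-1)\Big(kr+ls-\tbinom{k+1}2-\tbinom{l+1}2\Big).\notag
\end{gather}

\begin{prop}\label{prop:B}
In Case (III), $F_i^{(r)}F_j^{(n)}F_i^{(s)}=\pi(W_{r,n,s})$.
\end{prop}

\begin{proof}
Put $\kappa=v^a/(v-v^{-1})$. By \eqref{eq:YF} and Lemma~\ref{lem:Z},
\begin{gather*}
Y_iF_j\equiv v^aF_jY_i+\kappa Z_i,\qquad Y_jF_i\equiv v^aF_iY_j+\kappa Z_j,\\
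F_jZ_i=v^{2-a}Z_iF_j,\quad Z_jF_i=v^{a-2}F_iZ_j,\quad Y_iZ_i=v^{a-2}Z_iY_i,\quad B_iZ_i=v^{a-2}Z_iB_i.
\end{gather*}
Since $Y_i\act F_i^{(s)}=0$ and $Y_j\act1=0$, it follows that
\[
Y_i\act\big(F_j^{(n)}F_i^{(s)}\big)=\kappa v^{n-1}Z_iF_j^{(n-1)}F_i^{(s)},\qquad
Y_j\act F_i^{(s)}=\kappa v^{(a-1)(s-1)}F_i^{(s-1)}Z_j.
\]
Iterating, we obtain
\begin{align*}
Y_i^k\act\big(F_j^{(n)}F_i^{(s)}\big)&=\kappa^kv^{kn-\binom{k+1}2+(a-2)\binom k2}Z_i^kF_j^{(n-k)}F_i^{(s)},\\
Y_j^l\act F_i^{(s)}&=\kappa^lv^{(a-1)\left(ls-\binom{l+1}2\right)}F_i^{(s-l)}Z_j^l .
\end{align*}
Lemma~\ref{lem:normal}, for the nodes $i$ and $j$ respectively, now gives
\begin{align*}
F_i^{(r)}F_j^{(n)}F_i^{(s)}&=\sum_k\frac{(-\kappa)^k}{[k]!}v^{k(n-1)+(a-1)\left(kr-\binom{k+1}2\right)}\,Z_i^kB_i^{(r-k)}\act\big(F_j^{(n-k)}F_i^{(s)}\big),\\
F_j^{(n-k)}F_i^{(s)}&=\sum_l\frac{(-\kappa)^l}{[l]!}v^{l(n-k-1)+(a-1)\left(ls-\binom{l+1}2\right)}\,\pi\big(B_j^{(n-k-l)}B_i^{(s-l)}Z_j^l\big).
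\end{align*}
Substitute the second formula into the first.
\end{proof}

\section{The Serre-Lusztig relations for all pairs of nodes}\label{sec:SL}

\subsection{Relations of minimal degree}
The ring $\Q(q)[x,y,z]$ acts on the centralizer of $\zeta$ in $\Ui$ by
\[
x^ry^sz^k*H=B_i^r\,H\,B_i^s\,\zeta^k.
\]
This action factors through $\Lambda[x,y]$, where $\Lambda=\Q(q)[\zeta]\subset\cC$ and $z\mapsto\zeta$. Recall $\hB_j$ from \eqref{eq:hat}.

\begin{thm}[Relations of minimal degree]\label{thm:min}
Let $i\in\I$, $j_1,\dots,j_n\in\I\setminus\{i\}$ and $\ov p\in\Z_2$. Put $N=-\sum_ta_{ij_t}$ and $H=\hB_{j_1}\cdots\hB_{j_n}$. Then $H$ commutes with $\zeta$, and in $\Ui$ and $\tUi$ we have
\begin{equation}\label{eq:min}
\sum_{r+s=N+1}(-1)^r\,\B^{(r)}_{i,\ov p}\,H\,\B^{(s)}_{i,\ov p+\ov N}=0.
\end{equation}
Moreover, a polynomial $R\in\Lambda[x,y]$ satisfies $R*H=0$ if and only if it is a multiple of $P_N$.
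\end{thm}

\begin{proof}
By Lemma~\ref{lem:P}, the identity \eqref{eq:min} says that $P_N*H=0$. In the first three steps we take $n=1$, $j=j_1$ and $N=-a_{ij}$.

\smallskip
\emph{Step 1: $\hB_j=B_j$.} In Cases (0) and (I), $B_j$ commutes with $\zeta$. This also holds in Case (II) with $a_{ij}=0$. Indeed, the pair $(j,i)$ belongs to Case (0), so $\pi([B_j,B_i])=[F_j,F_i]=0$ by Proposition~\ref{prop:A}. By Lemma~\ref{lem:inj}, $F_j$ commutes with $B_i$, hence with $Y_iF_i-v^2F_iY_i\equiv\gamma\zeta$. Thus $[F_j,\zeta]\in\cA\cap\U_{\le-1}=0$, and ${}_jr(\zeta)=0$ by \eqref{eq:XF}.

In all these cases $M_{1,k}=B_j\zeta^k$. Proposition~\ref{prop:A} gives $\pi(Q_{N,N+1}(1)*B_j)=f_{1,N+1}(1)$, which is zero by the Serre relation in $\U^-$. Lemmas~\ref{lem:inj} and \ref{lem:P} give $P_N*B_j=0$.

\smallskip
\emph{Step 2: Case (II) with $N>0$.} Put
\begin{equation}\label{eq:Apm}
A_+=\frac{r_j(\zeta)K_j}{q_j-q_j^{-1}},\qquad A_-=\frac{K_j'\,{}_jr(\zeta)}{q_j-q_j^{-1}},\qquad\text{so that}\quad
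\hB_j=F_j\zeta+\frac{v^NA_++v^{-N}A_-}{v^N-v^{-N}}.
\end{equation}
The algebra $\U^+_\bullet$ commutes with $F_i$, $Y_i$ and $\zeta$. Also $j\cdot\wb\alpha_i=-i\cdot j$ and $j\cdot\beta_i=-2\,i\cdot j$. Therefore
\begin{equation}\label{eq:Acomm}
A_\pm F_i=v^{\pm N}F_iA_\pm,\qquad A_\pm Y_i=v^{\pm N}Y_iA_\pm,\qquad A_\pm\zeta=v^{\pm2N}\zeta A_\pm .
\end{equation}
By \eqref{eq:XF}, $[\zeta,F_j]=A_+-A_-$. Hence
\[
[\zeta,\hB_j]=(A_+-A_-)\zeta+\frac{v^N(v^{-2N}-1)A_++v^{-N}(v^{2N}-1)A_-}{v^N-v^{-N}}\,\zeta=0.
\]

Since $\zeta$ commutes with $\U^+_\bullet$, we have ${}_jr(\zeta^k)\zeta=\frac{v^{2Nk}-1}{v^{2N}-1}\,{}_jr(\zeta)\zeta^{k}$. By Proposition~\ref{prop:A}, multiplied on the right by $\zeta$, the identity \eqref{eq:star} holds for
\[
g=F_j\zeta,\qquad g_k=M_{1,k}\zeta=F_j\zeta^{k+1}-\frac{v^{2Nk}-1}{v^{2N}-1}A_-\zeta^k.
\]
By \eqref{eq:Acomm}, it also holds for $g=A_+$, $g_k=A_+\zeta^k$, and for $g=A_-$, $g_k=v^{2Nk}A_-\zeta^k$. The coefficient of $A_-$ in $\hB_j$ is $1/(v^{2N}-1)$. Adding up, we see that \eqref{eq:star} holds for $g=\hB_j$, $g_k=\hB_j\zeta^k$. By Lemma~\ref{lem:wick},
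\[
\pi\big(Q_{N,N+1}(1)*\hB_j\big)=\sum_{r+s=N+1}(-1)^rF_i^{(r)}\hB_jF_i^{(s)}.
\]
On the right, the contribution of $F_j\zeta$ vanishes by the Serre relation. Those of $A_\pm$ vanish by \eqref{eq:Acomm}, because for $m=N+1$ and $\lambda=1$ the product \eqref{eq:binom} contains the factors $y-v^{\pm N}x$. Thus $P_N*\hB_j=0$.

\smallskip
\emph{Step 3: Case (III).} Here $\zeta=0$. Put $m=N+1$ and $S=P_N/[m]!$, which at $z=0$ is \eqref{eq:binom} with $\lambda=1$. By Proposition~\ref{prop:B} and Lemma~\ref{lem:inj}, $\sum_{r+s=m}(-1)^rW_{r,1,s}=0$, where
\[
W_{r,1,s}=B_i^{(r)}B_jB_i^{(s)}-\frac{v^{1-mr}Z_iB_i^{(r-1)}B_i^{(s)}+v^{1-ms}B_i^{(r)}B_i^{(s-1)}Z_j}{v-v^{-1}}.
\]
We have $Z_iB_i=v^{m+1}B_iZ_i$ and $Z_jB_i=v^{-m-1}B_iZ_j$. Using \eqref{eq:binom}, we obtain
\begin{align*}
S*B_j&=\frac{B_i^{(m-1)}}{v-v^{-1}}\Big(v^{1-m^2}(v^2;v^2)_{m-1}Z_j-v^{m(m-1)}(v^{-2};v^{-2})_{m-1}Z_i\Big),\\
S*Z_i&=v^{m(m+1)}(v^{-2};v^{-2})_m\,B_i^{(m)}Z_i,\\
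S*Z_j&=v^{-m(m+1)}(v^2;v^2)_m\,B_i^{(m)}Z_j.
\end{align*}
(The first line is the relation of \cite[Theorem 3.6]{BK15}.) Since $B_iB_i^{(m-1)}=[m]B_i^{(m)}$, these formulas give
\[
S*\hB_j=B_i\,(S*B_j)+\frac{v^{-m}\,S*Z_i+v\,S*Z_j}{(v-v^{-1})^2}=0.
\]

\smallskip
\emph{Step 4: products.} Suppose that $H',H''$ commute with $\zeta$, and that $P_{N'}*H'=0=P_{N''}*H''$. The linear map
\[
x_1^rx_2^tx_3^sz^k\mapsto B_i^rH'B_i^tH''B_i^s\zeta^k
\]
kills the ideal generated by $P_{N'}(x_1,x_2)$ and $P_{N''}(x_2,x_3)$. By Lemma~\ref{lem:prod}, $P_{N'+N''}*(H'H'')=0$. Now \eqref{eq:min} follows by induction on $n$.

\smallskip
\emph{Step 5: the annihilator.} After division by $P_N$, it suffices to show that $R*H\ne0$ for every nonzero $R=\sum c_{rs}x^ry^s\in\Lambda[x,y]$ of degree at most $N$ in $y$. The element $\zeta$ commutes with each $F_j$ up to terms of smaller length. As in \eqref{eq:lead}, it follows that
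\[
\pi(B_i^rHB_i^sc_{rs})=F_i^rF_JF_i^s\,\zeta^tc_{rs}+(\text{terms of smaller length}).
\]
Here $t$ is the number of factors of $H$ treated in Step 2, and $J$ is obtained from $(j_1,\dots,j_n)$ by inserting $i$ before each letter belonging to Case (III). If $t>0$, then $\zeta\neq0$ by Lemma~\ref{lem:Z}. By Lemma~\ref{lem:indep} and the triangular decomposition, the part of $\pi(R*H)$ of greatest length is nonzero.
\end{proof}

We can now write the Serre relation of Case (II) in $\imath$divided powers. For $N\ge0$, the expressions
\[
R_\pm(x,z)=z^{-1}\sum_{r+s=N+1}(-1)^rv^{\pm Ns}\,b_{\ov p}^{(r)}(x)\,b^{(s)}_{\ov p+\ov N}(x)
\]
are polynomials, because the sums vanish at $z=0$ by \eqref{eq:binom}.

\begin{cor}\label{cor:black}
Let $\tau i=i\in\Iw$, $j\in\Ib$ and $N=-a_{ij}>0$. With $A_\pm$ as in \eqref{eq:Apm},
\[
\sum_{r+s=N+1}(-1)^r\,\B_{i,\ov p}^{(r)}\,B_j\,\B^{(s)}_{i,\ov p+\ov N}
=\frac{v^{-N}R_+(B_i,\zeta)A_++v^{N}R_-(B_i,\zeta)A_-}{v^{-N}-v^N}.
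\]
\end{cor}

\begin{proof}
By \eqref{eq:Acomm}, $A_\pm\B^{(s)}_{i,\ov p+\ov N}=v^{\pm Ns}\B^{(s)}_{i,\ov p+\ov N}A_\pm$. So $A_\pm$, put in place of $H$ on the left of \eqref{eq:min}, gives $R_\pm\zeta A_\pm=v^{\mp2N}R_\pm A_\pm\zeta$. Insert \eqref{eq:Apm} into \eqref{eq:min} and cancel $\zeta\neq0$ on the right.
\end{proof}

\begin{example}
(1) For $N=1$ and $\ov p=\ov0$, we have $R_\pm=-v^{\pm2}/[2]$. Corollary~\ref{cor:black} becomes
\[
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=B_j\zeta+\frac{vA_++v^{-1}A_-}{v-v^{-1}}=\hB_j,
\]
a form of the relation known from \cite{Ko14,BK15}. In type AII with $\I=\{1,2,3\}$, $i=2$ and $j=1$, the element $\zeta\in\Ui$ is a nonzero multiple of $E_1E_3$. Then $\hB_1$ is the same multiple of $E_3$ times the Casimir element of the node $1$. As $A_\pm\ne0$ here, \eqref{eq:min} is false in general for the unmodified generator $B_j$.

(2) In Case (III) with $\Ib=\emptyset$ and $a_{ij}=0$, the elements $B_i,B_j,Z_i,Z_j$ satisfy the relations of $E,F,K,K'$ in the Drinfeld double of type $A_1$, and $\hB_j$ is the Casimir element.
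\end{example}

\subsection{Definition of $f^\imath_{n,m}(\lambda)$}
Let $j\ne i$, $n\ge1$, $m\ge0$, $\lambda\in\Q(q)$ and $N=-na_{ij}$. In Cases (0), (I) and (II), with $M_{n,k}$ as in \eqref{eq:M}, we set
\begin{equation}\label{eq:fi1}
f^\imath_{n,m}(\lambda)=\sum_{r+s+2k=m}(-\lambda)^{r+k}\frac{v^{k(m-N)}}{(v^2;v^2)_k}\;B_i^{[r]}\,M_{n,k}\,B_i^{[s]}.
\end{equation}
By Lemma~\ref{lem:conn}, for either $\ov p\in\Z_2$ this can be written in $\imath$divided powers:
\begin{equation}\label{eq:fi2}
f^\imath_{n,m}(\lambda)=\sum_{r+s+2(k+t+u)=m}(-\lambda)^{r+2t+k}\,\frac{v^{k(m-N)}d_{\ep,t}\,d_{\ep',u}}{(v^2;v^2)_k}\;\B_{i,\ov p}^{(r)}\,\zeta^tM_{n,k}\,\zeta^u\,\B^{(s)}_{i,\ov p+\ov N}.
\end{equation}
In Case (III), with $W_{r,n,s}$ as in \eqref{eq:W}, we set
\begin{equation}\label{eq:fi3}
f^\imath_{n,m}(\lambda)=\sum_{r+s=m}(-\lambda)^r\,W_{r,n,s}.
\end{equation}

\subsection{Relations of arbitrary degree}

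\begin{thm}[Serre-Lusztig relations]\label{thm:main}
For any two distinct nodes $i,j\in\I$, we have $\pi(f^\imath_{n,m}(\lambda))=f_{n,m}(\lambda)$. The identity
\[
f^\imath_{n,m}(\lambda)=0
\]
holds in $\Ui$, or in $\tUi$, if and only if $m>N$ and $\lambda=q_i^{\,m-N-1-2t}$ for some integer $t$ with $0\le t\le m-N-1$. In particular, for $e=\pm1$ and $\lambda=q_i^{e(1-na_{ij}-m)}$, it holds exactly when $m>-na_{ij}$.
\end{thm}

\begin{proof}
The first statement follows from Propositions~\ref{prop:A} and \ref{prop:B} on multiplying by $(-\lambda)^r$ and summing over $r+s=m$. By Lemma~\ref{lem:inj}, it remains to decide when $f_{n,m}(\lambda)=0$.

Let $x$ and $y$ act on $\U^-$ by left and right multiplication by $F_i$. By \eqref{eq:binom}, $f_{n,m}(\lambda)$ is the image of $F_j^{(n)}/[m]!$ under $\prod_{t=0}^{m-1}(y-\lambda v^{m-1-2t}x)$. The annihilator of $F_j^{(n)}$ contains $\prod_{t=0}^N(y-v^{N-2t}x)$, since $f_{n,N+1}(1)=0$ by \cite[Chapter 7]{Lus94}. By Lemma~\ref{lem:indep}, this product generates the annihilator. Hence $f_{n,m}(\lambda)=0$ if and only if
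\[
\{v^N,v^{N-2},\dots,v^{-N}\}\subset\{\lambda v^{m-1},\lambda v^{m-3},\dots,\lambda v^{1-m}\},
\]
which is the stated condition.
\end{proof}

\begin{example}
In Case (II) with $a_{ij}=-1$, $n=2$ and $m=3$, the relation reads
\[
\sum_{r+s=3}(-1)^rB_i^{[r]}F_j^{(2)}B_i^{[s]}=\frac1{v-v^{-1}}\left[B_i,\;F_j^{(2)}\zeta-\frac{q_jF_jK_j'\,{}_jr(\zeta)}{q_j-q_j^{-1}}+\frac{K_j'^2\,({}_jr)^2(\zeta)}{(q_j-q_j^{-1})^2[2]_j}\right].
\]
\end{example}

\begin{rem}
Let us compare Case (I) with \cite{CLLW}. Here $f^\imath_{n,m}(\lambda)=Q_{N,m}(\lambda)*B_j^{[n]}$. Take $m>N$ and $\lambda=v^{e(1+N-m)}$. Splitting the denominator of \eqref{eq:G} into two products with base $v^4$, and applying the $q$-binomial theorem, we get
\[
G_u^{\ep,\ep'}=
\begin{cases}
v^{-eu(2\rho-1+2\ep)}\qbinom\rho u_{v^2}&\text{if }m-N=2\rho+1,\\[4mm]
v^{-eu(2\rho-1)}\qbinom{\rho-1+\ep}u_{v^2}&\text{if }m-N=2\rho.
\end{cases}
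\]
So by \eqref{eq:QG}, $Q_{N,m}(\lambda)*B_j^n$ is the element $\widetilde y_{i,j;n,m,\ov p,\ov t,e}$ of \cite[\S4.2]{CLLW}, in its version with $B_j^n$ in the middle. By Theorem~\ref{thm:main}, both $Q_{N,m}(\lambda)$ and $P_N$ kill $B_j^{[n]}$. Step 5 above applies equally to $B_j^{[n]}$, and shows that $P_N$ divides $Q_{N,m}(\lambda)$ in $\Lambda[x,y]$. Theorem~\ref{thm:min} then recovers the relation $\widetilde y_{i,j;n,m,\ov p,\ov t,e}=0$.
\end{rem}

\subsection{Completeness of the relations}
Fix $j\ne i$. We consider identities
\begin{equation}\label{eq:shape}
\sum_{r,n,s\ge0}B_i^rB_j^nB_i^s\,c_{r,n,s}=0\qquad(c_{r,n,s}\in\cC),
\end{equation}
where the left-hand side is viewed as a finite formal combination of words in $B_i,B_j$. For each generator $c$ of $\cC$ and each $i'\in\I$, either $c$ and $B_{i'}$ commute up to a power of $q$, or $[c,B_{i'}]\in\cC$. Moving coefficients to the right by these rules, we bring the relations
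\begin{equation}\label{eq:gens}
B_i^r\,f^\imath_{n,1-na_{ij}}(1)\,B_i^s=0\qquad(r,s\ge0,\ n\ge1)
\end{equation}
into the form \eqref{eq:shape}.

\begin{thm}[Completeness]\label{thm:complete}
The monomials $B_i^rB_j^nB_i^s$ with $r,n\ge0$ and $0\le s\le-na_{ij}$ are linearly independent in the right $\cC$-module $\Ui$ (or $\tUi$). Every valid identity \eqref{eq:shape} is a right $\cC$-linear combination of the relations \eqref{eq:gens}.
\end{thm}

\begin{proof}
The corresponding monomials $F_i^rF_j^nF_i^s$ are linearly independent, by Lemma~\ref{lem:indep} and because the weight determines $n$. The first statement follows from \eqref{eq:lead} and the triangular decomposition.

Let $n\ge1$ and $N=-na_{ij}$. In \eqref{eq:gens}, the word $B_i^rB_j^nB_i^{s+N+1}$ has a nonzero scalar coefficient. Every other word occurring there is shorter, or has the same length, the same $n$ and a smaller last exponent. By induction on the length and then on the last exponent, subtracting right $\cC$-multiples of \eqref{eq:gens} reduces \eqref{eq:shape} to an identity among the monomials of the first statement. All coefficients of that identity vanish.
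\end{proof}

\end{document}
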